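# A short proof of the Houdayer–Ioana theorem on Weyl groups and von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be an irreducible lattice in a semisimple group $G$, let $\Lambda$ be $\Gamma$ modulo its center, and let $H$ be the centralizer of a maximal split torus. Houdayer and Ioana proved that the automorphisms of $L^\infty(G/H)\rtimes\Lambda$ fixing $L(\Lambda)$ pointwise form the Weyl group of $G$. We give a short, self-contained proof. Such an automorphism must fix every Weyl-invariant function, and the relative commutant of these functions is $L^\infty(G/H)$. The only dynamical inputs are Poincaré recurrence and Moore's ergodicity theorem. The proof also covers endomorphisms and reducible lattices.

## 1. Introduction

### Setting

For $i=1,\dots,d$, let $k_i$ be a local field of characteristic zero, and let $\mathbf G_i$ be a connected, simply connected, $k_i$-isotropic, almost $k_i$-simple algebraic $k_i$-group. Let $\mathbf S_i<\mathbf G_i$ be a maximal $k_i$-split torus, with centralizer $\mathbf H_i$ and normalizer $\mathbf N_i$. Put
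$$G=\prod_i\mathbf G_i(k_i),\qquad H=\prod_i\mathbf H_i(k_i),\qquad N=\prod_i\mathbf N_i(k_i).$$
The finite group $W=N/H\cong\prod_i\mathbf N_i/\mathbf H_i$ is the Weyl group of $G$ [Bo, §21].

Give $X=G/H$ its $G$-invariant measure class. The group $W$ acts freely on $X$ on the right, by $(gH)(nH)=gnH$, and this action commutes with that of $G$. On $A=L^\infty(X)$ we write
$$\sigma_g(f)(x)=f(g^{-1}x),\qquad \theta_w(f)(x)=f(xw)\qquad(g\in G,\ w\in W).$$

Let $\Gamma<G$ be a lattice, and put $\Lambda=\Gamma/(\Gamma\cap Z(G))$. Let $\mathscr M=A\rtimes\Lambda$ be the group measure space von Neumann algebra. Its canonical unitaries $u_\lambda$, $\lambda\in\Lambda$, generate $M=L(\Lambda)$. Let $E:\mathscr M\to A$ be the canonical conditional expectation, which is faithful, normal and $\Lambda$-equivariant. Each $\theta_w$ extends to an automorphism $\Theta_w$ of $\mathscr M$ fixing $M$ pointwise.

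> **Theorem.** Every normal unital $*$-homomorphism $\Theta:\mathscr M\to\mathscr M$ with $\Theta|_M=\mathrm{id}_M$ equals $\Theta_w$ for a unique $w\in W$. In particular, $w\mapsto\Theta_w$ is an isomorphism from $W$ onto
> $$\operatorname{Aut}_M(\mathscr M)=\{\Theta\in\operatorname{Aut}(\mathscr M):\Theta|_M=\mathrm{id}_M\}.$$

For automorphisms and irreducible lattices, this is the main theorem of Houdayer and Ioana [HI]. Their group $\Gamma/Z(\Gamma)$ is our $\Lambda$, since $Z(\Gamma)\subset Z(G)$, and their $\theta_w$ is our $\theta_{w^{-1}}$. The commutative precursor, which describes the $\Gamma$-equivariant automorphisms of $G/H$, is due to Bader, Furman, Gorodnik and Weiss [BFGW].

### The known proof

The only earlier proof I know is that of [HI]. It has four stages.

1. The map $E\circ\Theta|_A$ is shown to be a convex combination of the $\theta_w$. This uses the classification of quasi-factors in [BFGW, Theorem 1.6], which rests on a relative Borel density theorem. It also uses discompact radicals to determine the $H$-fixed points of $G/H$.
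2. A minimal-norm argument, for a semifinite trace on $\mathscr M^{\oplus|W|}$, produces a partial isometry intertwining $\Theta$ and some $\Theta_w$ on $A$.
3. Translates of this partial isometry are patched inductively into a unitary.
4. A comparison of atoms, using freeness of the action of $\Lambda\times W$, shows that the unitary lies in $A$.

### What is new

The main simplification is to consider the subalgebra $B=A^W=L^\infty(G/N)$. Every convex combination of the $\theta_w$ is the identity on $B$. By faithfulness of $E$, the map $\Theta$ itself is then the identity on $B$, so it preserves $B'\cap\mathscr M=A$. This replaces stages 2–4. No trace is used and no intertwiner is constructed.

We also prove stage 1 directly, by applying Poincaré recurrence to a single diagonal matrix. Thus no result of [HI] or [BFGW] is used. The extension to endomorphisms and to reducible lattices requires no extra work.

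Some ingredients are known ideas. Passing from $\Gamma$-maps on $G/H$ to $H$-maps on $\Gamma\backslash G$ is the starting point of [BFGW]. The recurrence argument is in the spirit of the proofs of Borel density by Furstenberg [Fu] and Dani [Da]. The use of a faithful expectation to recover a map from its compression is standard, and Hartman and Kalantar [HK] use it in an equivariant setting. Lemma 2 and Proposition 3 below correspond to [HI, Lemma 2.3 and Theorem 2.5], and both are proved here.

### Background used

Besides textbook measure theory and the basic theory of algebraic groups and crossed products, we use two classical facts.

**(F1)** If $\mathbf V\subsetneq\mathbf G_i$ is a proper Zariski closed subset defined over $k_i$, then $\mathbf V(k_i)$ is Haar null in $\mathbf G_i(k_i)$ [Ma, Proposition I.2.5.3].

**(F2)** (Moore's ergodicity theorem.) Every right $H$-invariant function in $L^2(\Gamma\backslash G)$ is constant.

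Fact (F2) holds for every lattice. Indeed, in a continuous unitary representation of $\mathbf G_i(k_i)$, a vector fixed by a noncompact closed subgroup is fixed by the whole group [HM], and each $\mathbf H_i(k_i)$ is noncompact.

## 2. Two lemmas

**Lemma 1.** *Every $H$-invariant Borel probability measure $\mu$ on $X$ is concentrated on the finite set $W=N/H\subset X$.*

*Proof.* First work in one factor, and drop the index $i$. Embed $\mathbf G$ in $\mathrm{GL}_r$ over $k$ so that $\mathbf S$ is diagonal, with diagonal characters $\chi_1,\dots,\chi_r$. By avoiding finitely many hyperplanes, choose a cocharacter of $\mathbf S$ on which distinct $\chi_a$ remain distinct. Its value at some $t\in k$ with $|t|>1$ is an element
$$s=\operatorname{diag}(t^{m_1},\dots,t^{m_r})\in\mathbf S(k),\qquad\text{where } m_a=m_b\iff\chi_a=\chi_b .$$
The formula $(s^jys^{-j})_{ab}=t^{j(m_a-m_b)}y_{ab}$ shows two things.

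* **(a)** If $y\in\mathbf G(k)$ and $s^jys^{-j}\to y$ along a sequence $j\to\infty$, then $y$ commutes with $s$.
* **(b)** Every element of $\mathbf G$ that commutes with $s$ centralizes $\mathbf S$.

Now let $s=(s_i)_i\in H$. By Poincaré recurrence, $\mu$-almost every point $gH$ satisfies $s^jgH\to gH$ along a sequence $j\to\infty$. We claim that then $g\in N$.

The map $X\to G$, $g'H\mapsto g'sg'^{-1}$, is well defined and continuous. Hence $y=gsg^{-1}$ satisfies $s^jys^{-j}\to y$ along the same sequence. Work again in one factor. By (a) and (b), $gsg^{-1}$ centralizes $\mathbf S$. Equivalently, $g^{-1}\mathbf Sg$ commutes with $s$, so it centralizes $\mathbf S$ by (b). Therefore $\mathbf S\cdot g^{-1}\mathbf Sg$ is a $k$-split torus, and maximality gives $g^{-1}\mathbf Sg=\mathbf S$. ∎

**Lemma 2.** *If $\gamma\in G$ is not central, then $\gamma gN\neq gN$ for almost every $g\in G$.*

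*Proof.* Work in a factor where $\gamma$ is not central, and drop the index. The nontrivial torus $\mathbf S$ is not normal in the semisimple group $\mathbf G$. Hence $\bigcap_{g\in\mathbf G}g\mathbf Ng^{-1}$ is a proper normal $k$-subgroup, and it is central by almost simplicity. It therefore does not contain $\gamma$. So the Zariski closed set $\{g\in\mathbf G:g^{-1}\gamma g\in\mathbf N\}$ is proper, and (F1) applies. ∎

## 3. Equivariant positive maps

**Proposition 3.** *Let $\Phi:A\to A$ be a normal, unital, positive, $\Gamma$-equivariant linear map. Then $\Phi=\sum_{w\in W}c_w\theta_w$ for some constants $c_w\ge0$ with sum $1$.*

*Proof.* Like any normal unital positive map on $A$, the map $\Phi$ is given by an almost everywhere unique Borel family $(\beta_x)_{x\in X}$ of probability measures on $X$:
$$\Phi(f)(x)=\int_X f\,d\beta_x\quad\text{a.e., for each bounded Borel function } f.$$
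(This is the usual construction of conditional distributions. Identify $X$ with $\mathbb R$ as a Borel space. For almost every $x$, the numbers $\Phi(1_{(-\infty,r]})(x)$, $r\in\mathbb Q$, are the values of a unique distribution function, which defines $\beta_x$. Normality and the monotone class theorem give the formula.)

By uniqueness and the countability of $\Gamma$, the $\Gamma$-invariant Borel set
$$\{x\in X:\beta_{\gamma x}=\gamma_*\beta_x\text{ for all }\gamma\in\Gamma\}$$
is conull. After redefining $\beta_x=\delta_x$ outside it, we may assume that it is all of $X$.

For $g\in G$, define a probability measure $\nu_g$ on $X$ by $\nu_g(D)=\beta_{gH}(gD)$. This is a Borel family, and
$$\nu_{\gamma gh}(D)=\nu_g(hD)\qquad(\gamma\in\Gamma,\ h\in H).\tag{1}$$
Let $dg$ be the $G$-invariant probability measure on $\Gamma\backslash G$. By (1), the probability measure
$$\mu=\int_{\Gamma\backslash G}\nu_g\,dg$$
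is well defined and $H$-invariant. Lemma 1 gives $\mu(W)=1$, so $\nu_g(W)=1$ for almost every $g$.

Each point $w\in W\subset X$ is fixed by $H$. By (1), the function $g\mapsto\nu_g(\{w\})$ on $\Gamma\backslash G$ is right $H$-invariant. By (F2), it equals a constant $c_w$ almost everywhere. Thus $\nu_g=\sum_wc_w\delta_w$ for almost every $g$. This says that $\beta_x=\sum_wc_w\delta_{xw}$ for almost every $x$. ∎

## 4. Proof of the theorem

Since $\Theta$ fixes every $u_\lambda$, the normal unital positive map $\Phi=E\circ\Theta|_A$ is $\Gamma$-equivariant. By Proposition 3, it is a convex combination $\sum_wc_w\theta_w$. In particular, $\Phi$ is the identity on $B=A^W=L^\infty(G/N)$.

**Step 1: $\Theta$ is the identity on $B$.** For every projection $p\in B$,
$$E\big((\Theta(p)-p)^2\big)=\Phi(p)-2p\,\Phi(p)+p=0 .$$
Since $E$ is faithful, $\Theta(p)=p$. The projections span a norm-dense subspace of $B$, so $\Theta|_B=\mathrm{id}_B$.

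**Step 2: $B'\cap\mathscr M=A$.** Clearly $A$ commutes with $B$. Conversely, let $y\in B'\cap\mathscr M$. Its Fourier coefficients $y_\lambda=E(yu_\lambda^*)$ satisfy
$$b\,y_\lambda=E(y\,b\,u_\lambda^*)=y_\lambda\,\sigma_\lambda(b)\qquad(b\in B).$$
Let $b$ run through the indicator functions of a countable base of open sets of $G/N$. These separate points, so $y_\lambda$ vanishes almost everywhere outside $\{gH:\lambda gN=gN\}$. For $\lambda\ne e$, this set is null by Lemma 2. Hence $y=y_e\in A$.

**Step 3: conclusion.** The algebra $\Theta(A)$ commutes with $\Theta(B)=B$, so $\Theta(A)\subset A$. Therefore
$$\Theta|_A=\Phi=\sum_{w}c_w\theta_w .$$
The finite group $W$ acts freely on $X$ by homeomorphisms, so some nonempty open set has pairwise disjoint $W$-translates. Let $q$ be its indicator function. The projections $\theta_w(q)$ are nonzero and pairwise orthogonal. In particular, the $\Theta_w$ are distinct.

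Since $\Theta(q)=\sum_wc_w\theta_w(q)$ is a projection, each $c_w$ is $0$ or $1$. So $\Theta|_A=\theta_w$ for one $w\in W$. As $A$ and $M$ generate $\mathscr M$ and $\Theta$ is normal, $\Theta=\Theta_w$. ∎

**Remark.** The irreducibility $M'\cap\mathscr M=\mathbb C1$, derived from metric ergodicity in [HI], also follows at once. If $u\in M'\cap\mathscr M$ is a unitary, Step 1 applied to $\operatorname{Ad}(u)$ shows that $u$ commutes with $B$. By Step 2, $u\in A$. Thus $u$ is a $\Gamma$-invariant function on $G/H$, that is, an $H$-invariant function on $\Gamma\backslash G$. It is constant by (F2).
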